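\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Large values of the smallest prime in a conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known counts of cubic, quartic and quintic fields of discriminant at most $X$ allow local conditions only at primes whose product is below a fixed power of $X$. We show that the product may be any power of $X$, with a power-saving error term, provided that the individual primes are small. The splitting types of all primes up to $c\log X\log\log\log X$ are asymptotically independent. In every degree $n$, the Frobenius classes of an $S_n$-field can be prescribed freely in this range. For $S_3$ and $S_4$-fields they can be prescribed up to $c\log X\log\log X$, which is best possible. We deduce lower bounds for the smallest prime inside or outside a conjugacy class.
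\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a fundamental discriminant, and write $N_{D,1}$ and $N_{D,-1}$ for the first prime that splits, respectively stays inert, in $\Q(\sqrt D)$. Erd\H{o}s \cite{Er} and Pollack \cite{Po} showed that these primes are bounded on average. Large values are harder to produce. The Chinese remainder theorem prescribes $\left(\frac Dp\right)$ only for $p\le c\log|D|$. For prime discriminants, Graham and Ringrose \cite{GR} showed that $N_{D,-1}\gg\log|D|\log_3|D|$ infinitely often, where $\log_j$ is the $j$-fold iterated logarithm. Under the Generalized Riemann Hypothesis (GRH), Montgomery \cite{Mo} obtained $\log|D|\log_2|D|$, which is believed to be the maximal order.

We study this question in higher degree, with the notation of Cho and Kim \cite{CK}. An $S_n$-field is a field $K$ of degree $n$ whose Galois closure $\widehat K$ has group $S_n$. For a conjugacy class $C$, let $N_{K,C}$ be the first unramified prime with $\Frob_p\in C$, and let $n_{K,C}$ be the first prime without that property. We fix a signature and write $L_n(X)$ for the set of isomorphism classes of $S_n$-fields of that signature with $|d_K|\le X$.

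A \emph{local condition modulo $m$}, for squarefree $m$, is a choice $\cS$ of a splitting type at each $p\mid m$. The fields satisfying it form a subset $L_n(X;\cS)$. For $n=3,4,5$, its limiting proportion $|\cS|$ is a product over $p\mid m$. The factor for ``$p$ is unramified and $\Frob_p\in C$'' is
\begin{equation}\label{dens}
|S_{p,C}|=\frac{|C|}{n!\,(1+f(p))}\ge\frac1{3\,n!},
\end{equation}
where $f(p)=p^{-1}+p^{-2}$, $p^{-1}+2p^{-2}+p^{-3}$ and $p^{-1}+2p^{-2}+2p^{-3}+p^{-4}$, respectively.

Cho and Kim computed the averages of $n_{K,C}$ and, under GRH, of $N_{K,C}$, extending work of Martin and Pollack \cite{MP}. Their main tool is a count of $L_n(X;\cS)$ with error $O(m^\gamma X^{\delta_0})$; see also \cite{TT, BTT, EPW}. Such a count is informative only when $m$ is below a fixed power of $X$, so it describes $n_{K,C}$ and $N_{K,C}$ only up to $c\log X$. Our first result removes this restriction.

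\begin{Thm}\label{main}
Let $n=3,4,5$. There are constants $\eta,B>0$ with the following property. Let $X$ be large and $1\le A\le\eta\log_3X$. Let $m\le X^A$ be squarefree, with no prime factor above $X^\eta$. Then
\[
\sum_{\cS}\Big|\,|L_n(X;\cS)|-|\cS|\,|L_n(X)|\,\Big|\ll X^{1-\exp(-BA)},
\]
where $\cS$ runs over all local conditions modulo $m$.
\end{Thm}

\begin{Cor}\label{cor}
Let $n=3,4,5$. There is $c>0$ such that for $y\le c\log X\log_3X$ and $m=\prod_{p\le y}p$, the sum above is $O\big(X\exp(-\log X/\sqrt{\log_2X})\big)$. In particular, $|L_n(X;\cS)|\sim|\cS|\,|L_n(X)|$ uniformly for all choices of Frobenius classes at the primes $p\le y$.
\end{Cor}

There are at least $2^{\pi(y)}$ such choices and only $O(X)$ fields. So they cannot all occur once $y$ exceeds a constant multiple of $\log X\log_2X$. For cubic and quartic fields we reach this limit.

\begin{Thm}\label{sharp}
Let $n=3,4$. There is a constant $B$ with the following property. Let $y\ge2$, and let $\cS$ prescribe any Frobenius classes at the primes $p\le y$. Then
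\[
|L_n(X;\cS)|\ge Xe^{-B\pi(y)}\qquad\text{for all }X\ge e^{B\pi(y)}.
\]
\end{Thm}

By (\ref{dens}), this lower bound agrees with the expected count apart from the value of $B$. In higher degree the fields have not been counted, but we can still prescribe their Frobenius classes.

\begin{Thm}\label{omega}
Let $n\ge3$, and let $C$ be a conjugacy class of $S_n$.
\begin{enumerate}
\item There is $c>0$ such that, for large $X$, every choice of Frobenius classes at the primes $p\le c\log X\log_3X$ is realized by a field in $L_n(X)$. Hence $n_{K,C}\gg\log|d_K|\log_3|d_K|$ for infinitely many $S_n$-fields.
\item If $n=3,4$, then $n_{K,C}\gg\log|d_K|\log_2|d_K|$ for infinitely many $S_n$-fields.
\item For every $n$, we have $N_{K,C}\gg\log|d_K|\log_2|d_K|$ for infinitely many $S_n$-fields.
\end{enumerate}
\end{Thm}

The order in (2) and (3) is the one that the random model predicts for the maximum. We do not reach it for $n_{K,C}$ when $n\ge5$. For $n=3,4$ we obtain only a lower bound, and not an asymptotic formula, between the ranges of Corollary \ref{cor} and Theorem \ref{sharp}.

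Fiori \cite{Fi} found large least split primes in Galois extensions whose degree tends to infinity, and upper bounds in fixed degree are surveyed in \cite{CLZ}. Discriminant bounds for fields with prescribed local behavior are given by Wang \cite{Wa} for cyclic groups and by Motte \cite{Mot} for regular Galois groups. As far as we know, no earlier result prescribes the Frobenius classes of a nonsolvable field beyond $c\log|d_K|$.

The idea behind Theorem \ref{main} is to difference the lattice points that parametrize the fields. A shift by a multiple of one block of primes preserves the conditions at that block. After enough shifts only one block remains, and it is controlled by Weil's bound on a fiber product of $S_n$-covers. This is Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}, used with a growing number of steps as in \cite{GR}. For trace functions in one variable, the method is developed in \cite{WX}, and the relevant Gowers norms are estimated in \cite{FKM}. We carry this out in Section \ref{LP} and count fields in Section \ref{Counting}.

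In Section \ref{Bounds} we record the form of the Chebotarev theorem that follows from the zero-free half-plane proved in the recent preprints \cite{OAI, CT, Liu}. Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{omega}(1) do not use that result. The other theorems do.

In Section \ref{Res} we prove Theorem \ref{sharp} by building each field over its resolvent. One auxiliary ramified prime, chosen by Poitou--Tate duality, meets all the local conditions at once. Section \ref{LV} proves Theorem \ref{omega}, and Section \ref{AV} gives the moments of $N_{K,C}$ without GRH.

Implied constants may depend on $n$. We write $\E$ for the average over a finite set.

\section{Lattice points with local conditions}\label{LP}

Let $V=\Z^N$. Suppose that each $v\in V$ determines a ring $R(v)$ of rank $n$, with structure constants that are integer polynomials in $v$. Suppose also that its discriminant $\Delta(v)$ is homogeneous, of degree $d$. Over $U=\{\Delta\ne0\}$, the orderings of the $n$ geometric points of $R(v)$ form an \'etale $S_n$-cover $\widetilde U\to U$. We assume that $\widetilde U$ is connected over $\mathbb C$.

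These assumptions hold for binary $n$-ic forms. They also hold for the spaces that parametrize quartic and quintic rings \cite{B4, B5}. There $U(\mathbb C)$ is one orbit of a connected group, and a stabilizer induces all of $S_n$ \cite{WY}.

Call $v$ \emph{generic} if $R(v)\otimes\Q$ is an $S_n$-field. Cohen's form of Hilbert's irreducibility theorem \cite{Co} gives
\begin{equation}\label{HIT}
\#\{v\in V:\ |v|\le Z,\ v\text{ is not generic}\}\ll Z^{N-1/2}\log Z,
\end{equation}
where $|v|$ is the sup norm.

\subsection{One prime}
The Gowers norm of a real function $F$ on $V/qV$ is defined, for $k\ge1$, by
\[
\|F\|_{U^k}^{2^k}=\E_{v,h_1,\dots,h_k}\prod_{\omega\in\{0,1\}^k}F(v+\omega\cdot h).
\]
It is a seminorm and is at least $|\E F|$. It is multiplicative on products of functions with coprime moduli.

Call $\phi:V/p^2V\to[0,1]$ \emph{Frobenian} if there is a class function $\theta:S_n\to[0,1]$ such that $\phi(v)=\theta(\Frob_p(v))$ whenever $p\nmid\Delta(v)$. Let $\bar\theta$ be the mean of $\theta$ on $S_n$.

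\begin{Lem}\label{gowers}
There is a constant $C_0$, independent of $p$, $k$ and $\phi$, such that
\[
|\E\phi-\bar\theta|\le C_0p^{-1/4},\qquad \|\phi-\E\phi\|_{U^k}\le C_0\,p^{-2^{-k-1}}.
\]
\end{Lem}

\begin{proof}
Both claims follow from $\|\phi-\bar\theta\|_{U^k}\ll p^{-2^{-k-1}}$. In proving this we may assume that $p$ is large, and in particular that $p>n$. Let $\psi$ be the function on $V/pV$ that equals $\theta(\Frob_p(v))-\bar\theta$ on $U(\F_p)$ and vanishes elsewhere. Each point $v+\omega\cdot h$ is uniformly distributed, so
\[
\|\phi-\bar\theta\|_{U^k}^{2^k}=\E_{v,u,h}\,\E_{t\in\F_p}\prod_\omega\psi(v+tu+\omega\cdot h)+O(2^k/p),
\]
where $v,u,h_1,\dots,h_k$ run over $V/pV$. Call $(v,u,h)$ \emph{good} if the following hold.
\begin{itemize}
\item[(a)] We have $\Delta(u)\ne0$, and the pullback of $\widetilde U$ to the line $t\mapsto v+tu$ is geometrically connected.
\item[(b)] For $\omega\ne0$, the polynomials $\Delta(v+tu)$ and $\Delta(v+tu+\omega\cdot h)$ have no common zero in $\overline{\F}_p$.
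\end{itemize}

By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, (a) holds for the generic line in characteristic zero. Geometric irreducibility of fibers is a constructible condition over $\Z$. So (a) holds outside the zeros of a fixed nonzero integer polynomial in $(v,u)$, and it fails with probability $O(1/p)$. Given (a), the polynomial $\Delta(v+tu)$ has at most $d$ zeros $t_i$. For $\omega\ne0$, the vector $\omega\cdot h$ is uniformly distributed, so $\Delta(v+t_iu+\omega\cdot h)=0$ with probability at most $d/p$. Thus a triple is good with probability $1-O(2^k/p)$.

Fix a good triple. Write $\theta-\bar\theta=\sum_{\chi\ne1}a_\chi\chi$ in terms of irreducible characters. Then $|a_\chi|\le1$, so $\sum|a_\chi|\chi(1)\le n!$. After expanding the product, we must bound the sums
\[
\sum_t\prod_\omega\chi_\omega\big(\Frob_p(v+tu+\omega\cdot h)\big),\qquad\text{all }\chi_\omega\ne1.
\]
Here $t$ runs over the $\F_p$-points of the affine line with at most $2^kd$ points removed. The summand is the trace of Frobenius on a tame representation of the fundamental group of this curve, of dimension $\prod_\omega\chi_\omega(1)$.

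Let $I$ be the closed normal subgroup of the geometric fundamental group generated by inertia at the zeros of $\Delta(v+tu)$. By (b), it acts trivially on the tensor factors with $\omega\ne0$. By (a), it maps onto the copy of $S_n$ belonging to $\omega=0$, because the affine line has no nontrivial connected tame cover. So the representation has no geometric invariants, and Weil's theorem bounds the sum by $2^kd\sqrt p\,\prod_\omega\chi_\omega(1)$. Altogether
\[
\|\phi-\bar\theta\|_{U^k}^{2^k}\ll 2^k(n!)^{2^k}p^{-1/2},
\]
and we take the $2^k$-th root.
\end{proof}

\subsection{Many primes}
A finite nonempty set $\cB\subset V$ is \emph{$H$-stable} if the symmetric difference of $\cB$ and $\cB+h$ has $O(|\cB|/H)$ elements whenever $|h|\le H$. The constant in this definition will be fixed in each application. Suppose that $|F|\le1$. Replacing $F(v)$ by $F(v+h)$ then changes $\E_{v\in\cB}F(v)$ by $O(1/H)$. Averaging over $h$, we see that if $F$ has period at most $H$, then
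\begin{equation}\label{periodic}
\E_{v\in\cB}F(v)=\E F+O(1/H).
\end{equation}

\begin{Lem}\label{diff}
Let $\cB$ be $H$-stable and $k\ge1$. For $0\le i\le k$, let $F_i:V\to[-1,1]$ have period $q_i$. Suppose that $q_0$ is coprime to $q_1\cdots q_k$ and that $q_0(q_1+\dots+q_k)\le H$. Then
\[
|\E_{v\in\cB}F_0(v)F_1(v)\cdots F_k(v)|\le\|F_0\|_{U^k}+O(1/H).
\]
\end{Lem}

\begin{proof}
Shift $v$ by $h=q_1h_1+\dots+q_kh_k$, and average over $h_1,\dots,h_k\in\{0,\dots,q_0-1\}^N$. This costs $O(1/H)$. Now fix $v$. For $i\ge1$, the factor $F_i(v+h)$ does not depend on $h_i$. Apply the Cauchy--Schwarz inequality $k$ times, duplicating $h_i$ and discarding the copies of $F_i$ at the $i$-th step. The $2^k$-th power of the average over $h$ is then at most
\[
\E_{h^{(0)},h^{(1)}}\prod_{\omega\in\{0,1\}^k}F_0\Big(v+\sum_iq_ih_i^{(\omega_i)}\Big).
\]
The vectors $q_ih_i^{(0)}$ and $q_ih_i^{(1)}$ are independent and uniform modulo $q_0$, so this equals $\|F_0\|_{U^k}^{2^k}$.
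\end{proof}

\begin{Prop}\label{lattice}
Let $H$ be large, let $A\ge1$, and suppose that $\delta=e^{-12A}\ge1/\log_2H$. Let $m\le H^A$ be squarefree, with no prime factor above $H^{1/100}$, and let $\phi_p$ be Frobenian for each $p\mid m$. Let $\Psi:V\to[-1,1]$ have a period that is coprime to $m$ and at most $H^{1/10}$. If $\cB$ is $H$-stable, then
\[
\E_{v\in\cB}\Psi(v)\prod_{p\mid m}\phi_p(v)=\E\Psi\prod_{p\mid m}\E\phi_p+O\big(2^{\omega(m)}H^{-\delta}\big),
\]
where $\omega(m)$ is the number of prime factors of $m$.
\end{Prop}

\begin{proof}
Put $z=(\log H)/100$. Since $\prod_{p\le z}p^2\le16^z\le H^{1/10}$, we may absorb the $\phi_p$ with $p\le z$ into $\Psi$, whose period is then at most $H^{1/5}$. For the other primes write $\phi_p=\E\phi_p+\psi_p$, and expand the product. It suffices to show that
\[
\E_{v\in\cB}\Psi(v)\prod_{p\in J}\psi_p(v)\ll H^{-\delta}
\]
for each nonempty set $J$ of these primes, since (\ref{periodic}) applied to the empty set gives the main term.

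Put $q_J=\prod_{p\in J}p^2$. If $q_J\le H^{1/5}$, the function has mean zero and period at most $H^{2/5}$, so (\ref{periodic}) applies.

Otherwise, divide $J$ greedily into $j\ge1$ blocks $J'$ with $H^{1/5}<q_{J'}\le H^{1/4}$, and a remainder with $q_{J'}\le H^{1/5}$. Since $q_J\le H^{2A}$, we have $j<10A$. Let $F_0$ be the product of the $\psi_p$ over one full block $J_0$. The other blocks, the remainder and $\Psi$ give $k=j+1\le11A$ further factors, and Lemma \ref{diff} applies to them.

We have $2^k\le(\log_2H)^{2/3}$. So $C_0\le p^{2^{-k-2}}$ for all $p>z$, once $H$ is large. By Lemma \ref{gowers},
\[
\|F_0\|_{U^k}\le\prod_{p\in J_0}p^{-2^{-k-2}}\le H^{-2^{-k}/40}\le H^{-\delta}.\qedhere
\]
\end{proof}

\section{Counting number fields with local conditions}\label{Counting}

Let $n=3,4,5$. The rings of rank $n$ are parametrized by a lattice $V$ of rank $N=d=4,12,40$, with an action of $G=GL_2$, $GL_2\times SL_3$, $GL_4\times SL_5$, respectively. We need the following facts from \cite{DH, BST, B4, B5}.

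\begin{itemize}
\item[(i)] The ring of integers of an $S_n$-field is $R(v)$ for exactly one $G(\Z)$-orbit of $v$. Whether $R(v)$ is maximal at $p$ depends only on $v$ modulo $p^2$, and so does the splitting type when it is maximal. The set $W_p$ of $v$ that are not maximal at $p$ has density $w_p\ll p^{-2}$. The $v$ that are maximal at $p$ with a given splitting type have density $1-w_p$ times the corresponding factor of $|\cS|$.

\item[(ii)] Let $G^1\subset G(\R)$ be the subgroup preserving $|\Delta|$. Let $\cF$ be a fundamental domain for $G(\Z)\backslash G^1$ inside a Siegel set. Choose a small closed ball in the open $G(\R)$-orbit of our signature, and let $\cR$ be the part of the cone over it on which $|\Delta|\le1$. For a suitable Haar measure, every $G(\Z)$-invariant function $\Phi$ supported on generic points satisfies
\[
\sum_{\substack{\text{orbits of our signature}\\|\Delta|\le X}}\Phi=\int_\cF\ \sum_{v\in V\cap X^{1/N}g\cR}\Phi(v)\,dg.
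\]
Let $\cF_T$ be the set of $g\in\cF$ with operator norm at most $T$. Then $\vol(\cF\setminus\cF_T)\ll T^{-a}$ for some $a>0$.

\item[(iii)] The number of generic orbits in $W_p$ with $|\Delta|\le X$ is $O(X/p^2)$. See \cite[Proposition 1]{DH}, \cite[Proposition 23]{B4} and \cite[Proposition 19]{B5}.
\end{itemize}

We also need the total count with a power saving \cite{BBP, ST}: for some $\delta_0<1$,
\begin{equation}\label{total}
|L_n(X)|=\vol(\cF)\,\vol(\cR)\prod_p(1-w_p)\,X+O(X^{\delta_0}).
\end{equation}

We will prove only a lower bound for each $|L_n(X;\cS)|$. This allows us to discard the cusp, and (\ref{total}) then supplies the upper bounds.

\subsection{Choice of parameters}
Put $Z=X^{1/N}$, $H=Z^{1/8}$ and $T=H^{1/N}$. Fix $b\ge8N$ so large that $H^{\exp(-12b)}\le\min(T^a,X^{1-\delta_0})$. Set
\[
B=12b+\log(24N),\qquad\eta=\min\Big(\frac1{800N},\frac1{2B}\Big),\qquad\delta=e^{-12bA}.
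\]
Under the hypotheses of Theorem \ref{main}, we have $\delta\ge(\log_2X)^{-1/2}$. So Proposition \ref{lattice} applies to $m$, with $bA$ in place of $A$. Moreover $\omega(j)\ll\log X\log_3X/\log_2X$ for all $j\le X^A$. For each constant $C$, it follows that
\begin{equation}\label{loss}
C^{\omega(j)}=H^{o(\delta)}\qquad(j\le X^A).
\end{equation}

For $g\in\cF_T$, let $\cB_g=V\cap Zg\cR$. The region $Zg\cR$ is semialgebraic of bounded complexity and lies in a cube of side $O(TZ)$. Davenport's lemma \cite{Da} gives
\[
|\cB_g|=\vol(\cR)X+O\big((TZ)^{N-1}\big)=\vol(\cR)X+O(X/H^2).
\]
Every line meets the region in $O(1)$ intervals. So a shift by a coordinate vector changes $O((TZ)^{N-1})=O(X/H^2)$ points of $\cB_g$, and $\cB_g$ is $H$-stable. By (\ref{HIT}), it contains $O(X/H)$ points that are not generic.

\subsection{The lower bound}
Fix $\cS$. For $p\mid m$, let $\phi_p(v)$ indicate that $R(v)$ is maximal at $p$ with the prescribed splitting type. This function is Frobenian. Let $r(v)$ be the product of the primes $p\nmid m$ with $v\in W_p$. By (i) and (ii),
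\begin{equation}\label{trunc}
|L_n(X;\cS)|\ge\int_{\cF_T}\ \sum_{\substack{v\in\cB_g\text{ generic}\\ r(v)=1}}\ \prod_{p\mid m}\phi_p(v)\,dg.
\end{equation}

Put $P=H^{\delta/2}$. For squarefree $q$, write $W_q=\bigcap_{p\mid q}W_p$ and $w_q=\prod_{p\mid q}w_p$. We replace the condition $r(v)=1$ by the weight $\sum_{q\mid r(v),\,q\le P}\mu(q)$. The two agree unless $r(v)>P$. Since $r(v)$ divides $\Delta(v)$, they always differ by at most $H^{o(\delta)}$.

If $r(v)>P$, then $r(v)$ has a prime factor above $P$ or a divisor in $(P,P^2]$. By (ii) and (iii), the generic points of the first kind have total mass $O(X/P)$ in the integral. By (\ref{periodic}), those of the second kind have mass
\[
\ll X\sum_{P<q\le P^2}\mu(q)^2\,(w_q+1/H)\ll XP^{-1}H^{o(\delta)}.
\]
Having inserted the weight, we restore the points that are not generic, at a cost of $O(PX/H)$.

Now apply Proposition \ref{lattice} with $\Psi$ the indicator of $W_q$, for each squarefree $q\le P$ coprime to $m$. Using (i) and (\ref{loss}), we get
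\[
\sum_{\substack{q\le P\\(q,m)=1}}\mu(q)\sum_{v\in\cB_g\cap W_q}\ \prod_{p\mid m}\phi_p(v)=\vol(\cR)X\,|\cS|\prod_p(1-w_p)+O\big(XH^{-\delta/2+o(\delta)}\big).
\]
Integrate over $\cF_T$ and compare with (\ref{total}). Since $T^{-a}$ and $X^{\delta_0-1}$ are at most $H^{-\delta}$, (\ref{trunc}) gives
\begin{equation}\label{lower}
|L_n(X;\cS)|-|\cS|\,|L_n(X)|\ge-XH^{-\delta/2+o(\delta)},
\end{equation}
uniformly in $\cS$.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
The left sides of (\ref{lower}) sum to zero over all $\cS$ modulo $m$. So the sum of their absolute values is twice the sum of their negative parts. By (\ref{loss}), there are $H^{o(\delta)}$ choices of $\cS$. The sum in Theorem \ref{main} is therefore
\[
\ll XH^{-\delta/3}=X^{1-\delta/(24N)}\le X^{1-\exp(-BA)}.
\]

For the corollary, take $c=\eta/2$ and $A=\eta\log_3X$. Then $\prod_{p\le y}p\le e^{2y}\le X^A$ and $e^{BA}\le\sqrt{\log_2X}$, which gives the stated bound. By (\ref{dens}), a choice of Frobenius classes has $|\cS|\ge\exp(-O(\log X\log_3X/\log_2X))$. So the main term dominates the error. \qed

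\section{Bounds on $N_{K,C}$}\label{Bounds}

A zero-free half-plane for Dirichlet $L$-functions was proved in \cite{OAI}. Cureton and Thorner \cite{CT} extended it to all number fields in the form below. The main theorem of Liu \cite{Liu} improves the constant to $7/8$. Any absolute constant less than $1$ would suffice for us.

\begin{Thm}[\cite{CT, Liu}]\label{QRH}
For every number field $E$ and every Hecke character $\chi$ of $E$ of finite order, $L(s,\chi)$ has no zero with $\mathrm{Re}(s)>31/32$.
\end{Thm}

The following consequence is standard. We include the proof because we will apply it to fields of very large degree.

\begin{Lem}\label{cheb}
Let $\Omega/\Q$ be Galois, let $\sigma\in\Gal(\Omega/\Q)$, and put $\mathcal L=\log(3|d_\Omega|)$. If $x\ge c_1\mathcal L^{64}$, then there are at least $c_2x/([\Omega:\Q]\log x)$ unramified primes $\ell\in[x,2x]$ whose Frobenius class contains $\sigma$. The constants $c_1,c_2>0$ are absolute.
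\end{Lem}

\begin{proof}
Let $E$ be the fixed field of $\sigma$, and regard the characters $\chi$ of $\langle\sigma\rangle$ as Hecke characters of $E$. By Theorem \ref{QRH} and \cite[Lemmas 5.4 and 5.6]{LO}, on the line $s=63/64+it$ we have
\[
\frac{L'}L(s,\chi)\ll\log(|d_E|\,\mathrm N\mathfrak f_\chi)+[E:\Q]\log(|t|+2).
\]
Fix a nonzero smooth function $0\le w\le1$ supported in $[1,2]$. Apply Mellin inversion, move the contour to this line, and sum over $\chi$. Since $\prod_\chi|d_E|\,\mathrm N\mathfrak f_\chi=|d_\Omega|$ and $[\Omega:\Q]\ll\mathcal L$, we obtain
\[
\sum_{\mathfrak a}\Lambda(\mathfrak a)\,w\Big(\frac{\mathrm N\mathfrak a}x\Big)\sum_\chi\bar\chi(\sigma)\chi(\mathfrak a)=x\int w+O(x^{63/64}\mathcal L).
\]
The ideals whose norm is a given power of $\ell$ contribute at most $[\Omega:\Q]\log\ell$ in absolute value. So proper prime powers and ramified primes contribute $O(\mathcal L\sqrt x+\mathcal L^2)$. Every other nonzero term lies over a prime $\ell$ of the required kind, and the lemma follows.
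\end{proof}

For an $S_n$-field we have $\log|d_{\widehat K}|\ll\log|d_K|$. Hence
\begin{equation}\label{upper}
N_{K,C}\ll(\log|d_K|)^{64}.
\end{equation}

\section{Number fields with a given resolvent}\label{Res}

We prove the following statement by induction on $n$.

\begin{Prop}\label{induct}
Let $n=2,3,4$. There is a constant $B_n$ with the following property. Let $y\ge2$, and suppose that $k=\pi(y)$ satisfies $\log_2X\le k\le(\log X)/B_n$. Prescribe a signature, and a class $C_p$ for each $p\le y$. Then at least $Xe^{-B_nk}$ fields in $L_n(X)$ have $\Frob_p\in C_p$ for all $p\le y$ and are ramified at exactly $n-1$ primes.
\end{Prop}

Since $k\ge\log_2X\ge\log B_n$, we may assume that $k$ is large. Both $y$ and $\log X$ are $e^{O(k)}$. We use the bound
\begin{equation}\label{disc}
\log|d_\Omega|\le[\Omega:\Q]\Big(\sum_{p\in S}\log p+|S|\log[\Omega:\Q]\Big),
\end{equation}
valid when $\Omega/\Q$ is unramified outside a set $S$ of primes \cite[\S1]{Se}.

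\subsection{$S_2$-fields}
For an odd prime $\ell$, the field of discriminant $D=\left(\frac{-1}\ell\right)\ell$ has $\left(\frac Dp\right)=\left(\frac p\ell\right)$. So our conditions specify the Frobenius element of $\ell$ in $\Omega=\Q(\sqrt{-1},\sqrt p:p\le y)$. This field has degree $2^{k+1}$, and $\log|d_\Omega|\le e^{O(k)}$. Lemma \ref{cheb} with $x=X/2$ gives at least $Xe^{-O(k)}$ suitable primes $\ell$.

\subsection{$S_3$ and $S_4$-fields}
Write $S_n=M\rtimes S_{n-1}$, where $S_{n-1}$ is a point stabilizer. Here $M=A_3$ if $n=3$, and $M$ is the Klein four-group if $n=4$. Let $r$ be the exponent of $M$. Project the classes $C_p$, and the class of complex conjugation, to $S_{n-1}$.

Put $X'=Xe^{-B'k}$. The constant $B'$ will be chosen in terms of $B_{n-1}$, and we take $B_n\ge B'+B_{n-1}+1$. By induction, at least $X'e^{-B_{n-1}k}$ fields $E\in L_{n-1}(X')$ satisfy the projected conditions and are ramified at exactly $n-2$ primes.

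Fix such a field $E$, with its homomorphism $\bar\rho:G_\Q\to S_{n-1}$. This makes $M$ a Galois module. Put $M^*=\mathrm{Hom}(M,\mu_r)$ and $E'=\widehat E(\mu_r)$. Both modules are irreducible, and
\begin{equation}\label{H1}
H^1(S_{n-1},M)=0,\qquad H^1(\Gal(E'/\Q),M^*)=0.
\end{equation}
Indeed, for $n=3$ the groups have order prime to $3$. For $n=4$ they contain the normal subgroup $A_3$, which has odd order and fixes no nonzero vector.

A cocycle $c$ with values in $M$ gives a homomorphism $\rho_c=c\cdot\bar\rho:G_\Q\to S_n$. Its image meets $M$ in a submodule. So by (\ref{H1}), it is surjective whenever the class of $c$ is nonzero.

Let $S$ consist of $\infty$, the primes $p\le y$ and the primes dividing $d_E$. Thus $r\in S$ and $|S|\le k+3$. For each $p\le y$, some element of $C_p$ lifts $\bar\rho(\Frob_p)$. It defines an unramified lift of $\bar\rho$ on $G_{\Q_p}$, and hence a class $c_p\in H^1(\Q_p,M)$. Define $c_\infty$ in the same way from the signature, and put $c_p=0$ for $p\mid d_E$. We seek a global class with these localizations that ramifies at one further prime.

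\subsubsection{Step 1. The dual group is usually small}
Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S$. Put
\[
\cH=H^1(G_S,M^*),\qquad\cH_0=\ker\Big(H^1(G_S,M)\to\bigoplus_{v\in S}H^1(\Q_v,M)\Big).
\]
The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives
\[
|\cH|=|\cH_0|\,\frac{|H^0(\Q,M^*)|}{|H^0(\Q,M)|}\prod_{v\in S}|H^0(\Q_v,M)|\le4^{k+4}|\cH_0|.
\]

A nonzero class in $\cH_0$ defines an $S_n$-field $K$ that is unramified outside $S$. For $v\in S$ it satisfies $K\otimes\Q_v\cong\Q_v\times(E\otimes\Q_v)$, so $d_K=d_E$. The field $K$ determines its resolvent $E$ and arises from at most $n!$ cocycles. By (\ref{total}), the sum of $|\cH_0|-1$ over our fields $E$ is $O(X')$. At least half of them therefore have $|\cH_0|\le e^{(B_{n-1}+1)k}$. We keep only these, so that $|\cH|\le e^{O(k)}$.

\subsubsection{Step 2. The auxiliary prime}
Each $\beta\in\cH$ restricts to a homomorphism $G_{E'}\to M^*$. Let $\Omega$ be the fixed field of the intersection of their kernels. It is Galois over $\Q$ and unramified outside $S$, and $[\Omega:E']\le|\cH|^2$. By (\ref{disc}), $\log|d_\Omega|\le e^{O(k)}$.

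Fix a nonzero linear form $\lambda:M^*\to\F_r$. We claim that the homomorphism
\[
\Gal(\Omega/E')\to\mathrm{Hom}(\cH,\F_r),\qquad\sigma\mapsto\big(\beta\mapsto\lambda(\beta(\sigma))\big)
\]
is surjective. Otherwise some $\beta\ne0$ would have $\beta(G_{E'})\subset\ker\lambda$. As $\beta(G_{E'})$ is a submodule of $M^*$, it would be zero, which contradicts (\ref{H1}).

Write $\langle\ ,\ \rangle_v$ for the local Tate pairing, with values in $\F_r$. By the claim, there is $\sigma\in\Gal(\Omega/E')$ with
\begin{equation}\label{balance}
\lambda(\beta(\sigma))+\sum_{v\in S}\langle c_v,\beta\rangle_v=0\qquad\text{for all }\beta\in\cH.
\end{equation}
Lemma \ref{cheb}, with $x=e^{O(k)}$, gives more than $|S|$ primes whose Frobenius class contains $\sigma$. So there is one such prime $\ell\notin S$ with $\ell^2\le e^{B'k}$, where $B'$ depends only on $B_{n-1}$. Choose a decomposition group at $\ell$ in which Frobenius acts on $\Omega$ as $\sigma$.

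\subsubsection{Step 3. The field}
The group $G_{\Q_\ell}$ acts trivially on $M$ and $M^*$. So evaluation at Frobenius identifies $H^1_{\rm ur}(\Q_\ell,M^*)$ with $M^*$. By local duality, this group is dual to $H^1(\Q_\ell,M)/H^1_{\rm ur}(\Q_\ell,M)$. The form $\lambda$ therefore corresponds to a ramified class $c_\ell$, and $\langle c_\ell,\beta\rangle_\ell=\lambda(\beta(\sigma))$ for all $\beta\in\cH$.

By Poitou--Tate duality \cite[Theorem 2.3.4]{MR}, the image of
\[
H^1(G_{S\cup\{\ell\}},M)\longrightarrow\bigoplus_{v\in S}H^1(\Q_v,M)\oplus\frac{H^1(\Q_\ell,M)}{H^1_{\rm ur}(\Q_\ell,M)}
\]
is the annihilator of $\cH$. By (\ref{balance}), there is a global class $c$ that restricts to $c_v$ for $v\in S$ and is ramified at $\ell$.

The homomorphism $\rho_c$ defines an $S_n$-field $K$ with resolvent $E$ and with the prescribed behavior at $\infty$ and at all $p\le y$. At the primes dividing $d_E$, its discriminant has the same valuation as $d_E$. At $\ell$, inertia is tame and is generated by a $3$-cycle or a double transposition. Hence $|d_K|=|d_E|\ell^2\le X$, and $K$ is ramified at exactly $n-1$ primes.

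Different fields $E$ give different fields $K$. So we have found at least $\frac12X'e^{-B_{n-1}k}\ge Xe^{-B_nk}$ fields, and Proposition \ref{induct} is proved. \qed

\subsection{Proof of Theorem \ref{sharp}}
By taking $B$ large, we may assume that $X$ is large. If $\pi(y)\ge\log_2X$, apply Proposition \ref{induct}. Otherwise Corollary \ref{cor} and (\ref{dens}) give $|L_n(X;\cS)|\gg X(3\,n!)^{-\pi(y)}$. \qed

\section{Large values of $n_{K,C}$ and $N_{K,C}$}\label{LV}

We now prove Theorem \ref{omega}.

\subsection{Large values of $n_{K,C}$}
Let $V$ be the lattice of binary $n$-ic forms, so that $d=2n-2$. Fix a closed cube of real forms with the chosen signature. Let $\cB$ be the set of lattice points in its dilate by $Z=X^{1/(2n)}$. For large $X$, each generic $v\in\cB$ defines a field with $|d_K|\le|\Delta(v)|\le X$. The set $\cB$ is $H$-stable for $H=Z^{1/2}$.

Let the classes $C_p$ be given for $p\le y=c\log X\log_3X$. Let $\phi_p(v)$ indicate that $p\nmid\Delta(v)$ and $\Frob_p(v)\in C_p$. By Lemma \ref{gowers}, there is a constant $p_0$ such that $\E\phi_p\ge1/(2\,n!)$ for $p>p_0$.

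For $p\le p_0$, Krasner's lemma gives a residue class modulo a bounded power of $p$ on which $R(v)\otimes\Q_p$ is unramified with Frobenius class $C_p$. Let $\Psi$ be the indicator of these finitely many congruences.

Take $A=\frac1{24}\log_3H$ and $m=\prod_{p_0<p\le y}p$. If $c$ is small, then $m\le H^A$. By Proposition \ref{lattice}, the proportion of $v\in\cB$ that meet all the conditions is
\[
\E\Psi\prod_{p\mid m}\E\phi_p+O\Big(2^{\pi(y)}\exp\big(-\log H/\sqrt{\log_2H}\big)\Big).
\]
The first term is at least $\exp(-O(\pi(y)))=X^{-o(1)}$, and it dominates the error. By (\ref{HIT}), the proportion of points that are not generic is $O(Z^{-1/2}\log Z)$. So some generic $v$ meets all the conditions.

With $C_p=C$ for every $p$, the resulting field has $n_{K,C}>y$. Letting $X\to\infty$ gives infinitely many fields and proves (1). For (2), use Theorem \ref{sharp} with $C_p=C$ and $X=e^{B\pi(y)}$, so that $y\asymp\log X\log_2X$.

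\subsection{Large values of $N_{K,C}$}
It is enough to control the quadratic resolvent, which Cho and Kim \cite{CK} used to obtain upper bounds. The polynomial $x^n-ntx+(n-1)t$ has Galois group $S_n$ over $\Q(t)$ \cite[\S4.4]{SeT}. Its discriminant is
\[
\gamma\,t^{n-1}(1-t),\qquad\gamma=(-1)^{n(n-1)/2}n^n(n-1)^{n-1}.
\]
Substitute $t=1-u/\gamma$ if $n$ is odd, and $t=(1+u/\gamma)^{-1}$ if $n$ is even. In both cases the discriminant becomes $u$ times a square. By \cite{Co}, all but $O(Z^{1/2}\log Z)$ integers $|u|\le Z$ give an $S_n$-field $K_u$. Clearly $\log|d_{K_u}|\ll\log Z$.

Let $y$ be the $k$-th prime, where $k=\lfloor(\log Z)/(3B_2)\rfloor$. By Proposition \ref{induct}, at least $Z^{2/3}$ fundamental discriminants $|u|\le Z$ satisfy $\left(\frac up\right)=-\mathrm{sgn}(C)$ for all $p\le y$. For large $Z$, one of them gives an $S_n$-field. Every $p\le y$ that is unramified in this field has Frobenius of sign opposite to $C$. Hence $N_{K_u,C}>y\gg\log Z\log_2Z$, which proves (3). \qed

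\begin{Rmk}
Lemma \ref{gowers} saves nothing once $2^k$ is much larger than $\log p$. Since $p$ is about $\log X$, this limits the number of blocks to $O(\log_3X)$, and explains why the argument for (1) stops where it does.
\end{Rmk}

\section{Average value of $N_{K,C}$}\label{AV}

Let $n=3,4,5$, fix $s>0$, and put $y=c\log X\log_3X$. The events $N_{K,C}=q$, for $q\le y$, and $N_{K,C}>y$ are unions of local conditions modulo $\prod_{p\le y}p$. Their densities are
\[
|S_{q,C}|\prod_{p<q}(1-|S_{p,C}|)\qquad\text{and}\qquad\prod_{p\le y}(1-|S_{p,C}|)\le\Big(1-\frac1{3\,n!}\Big)^{\pi(y)}.
\]
By Corollary \ref{cor}, these are their proportions in $L_n(X)$, up to a total error $O\big(\exp(-\log X/\sqrt{\log_2X})\big)$. On the last event we use (\ref{upper}). By (\ref{dens}), the terms with $q>y$ in the series below sum to $O(e^{-c'\pi(y)})$ for some $c'>0$. This gives the following result.

\begin{Thm}
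Let $n=3,4,5$, let $C$ be a conjugacy class of $S_n$, and let $s>0$. For some $c'>0$,
\[
\frac1{|L_n(X)|}\sum_{K\in L_n(X)}N_{K,C}^{\,s}=\sum_qq^s\,|S_{q,C}|\prod_{p<q}(1-|S_{p,C}|)+O_s\Big(\exp\Big(-c'\,\frac{\log X\log_3X}{\log_2X}\Big)\Big).
\]
\end{Thm}

\begin{Rmk}
For $s=1$, this is the formula that \cite{MP} (for $n=3$) and \cite{CK} obtained under GRH. The removal of GRH is due to Theorem \ref{QRH}, and the size of the error term comes from Theorem \ref{main}.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{BBP} K. Belabas, M. Bhargava and C. Pomerance, \emph{Error estimates for the Davenport--Heilbronn theorems}, Duke Math. J. 153 (2010).

\bibitem{B4} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. 162 (2005).

\bibitem{B5} M. Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. 172 (2010).

\bibitem{BST} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. 193 (2013).

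\bibitem{BTT} M. Bhargava, T. Taniguchi and F. Thorne, \emph{Improved error estimates for the Davenport--Heilbronn theorems}, Math. Ann. 389 (2024).

\bibitem{CK} P. J. Cho and H. H. Kim, \emph{The average of the smallest prime in a conjugacy class}, arXiv:1601.03012.

\bibitem{CLZ} P. J. Cho, R. J. Lemke Oliver and A. Zaman, \emph{The least prime with a given cycle type}, arXiv:2512.24963.

\bibitem{Co} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. 43 (1981).

\bibitem{CT} Cureton and Thorner, preprint (2026), Theorem 1.1 and Corollary 1.2, as quoted in the introduction of \cite{Liu}.

\bibitem{Da} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. 26 (1951).

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields II}, Proc. Roy. Soc. London A 322 (1971).

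\bibitem{EPW} J. Ellenberg, L. B. Pierce and M. M. Wood, \emph{On $\ell$-torsion in class groups of number fields}, Algebra Number Theory 11 (2017).

\bibitem{Er} P. Erd\H{o}s, \emph{Remarks on number theory I}, Mat. Lapok 12 (1961).

\bibitem{Fi} A. Fiori, \emph{Lower bounds for the least prime in Chebotarev}, arXiv:1810.09566.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{An inverse theorem for Gowers norms of trace functions over $\F_p$}, Math. Proc. Cambridge Philos. Soc. 155 (2013).

\bibitem{GR} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least quadratic non-residues}, in Analytic Number Theory, Progr. Math. 85, Birkh\"auser, 1990.

\bibitem{HB} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. 47 (1978).

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

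\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{MP} G. Martin and P. Pollack, \emph{The average least character non-residue and further variations on a theme of Erd\H{o}s}, J. London Math. Soc. 87 (2013).

\bibitem{MR} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{Mot} F. Motte, \emph{On the Malle conjecture and the Grunwald problem}, arXiv:1812.11376.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

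\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{Po} P. Pollack, \emph{The average least quadratic nonresidue modulo $m$ and other variations on a theme of Erd\H{o}s}, J. Number Theory 132 (2012).

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem{SeT} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{ST} A. Shankar and J. Tsimerman, \emph{Counting $S_5$-fields with a power saving error term}, Forum Math. Sigma 2 (2014).

\bibitem{TT} T. Taniguchi and F. Thorne, \emph{Secondary terms in counting functions for cubic fields}, Duke Math. J. 162 (2013).

\bibitem{Wa} S. Wang, \emph{Grunwald--Wang theorem, an effective version}, arXiv:1401.0389.

\bibitem{WY} D. J. Wright and A. Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. 110 (1992).

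\bibitem{WX} J. Wu and P. Xi, \emph{Arithmetic exponent pairs for algebraic trace functions and applications}, Algebra Number Theory 15 (2021).

\end{thebibliography}

\end{document}
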